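\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\stat}{stat}

\begin{document}

\title[Lagrangians with any number of poles]{Lagrangians for the Discrete Isospectral and Isomonodromic Transformations with Any Number of Poles}
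\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the re-factorization dynamics of matrix functions with a simple divisor is Lagrangian for any rank, any number of poles, and every non-trivial element of the lattice of transformations. This holds in the isospectral and in the isomonodromic case, for rational, trigonometric and elliptic matrix functions, and for almost all values of the parameters. It extends a theorem of Dzhamay on rational functions with two poles. The Lagrangian is a stationary value of an explicit sum of copies of one three-point function, and its non-degeneracy follows from a positivity argument. In the rational and trigonometric cases each generator of the lattice splits into two steps that have closed-form Lagrangians and birational Legendre transforms.
\end{abstract}
\maketitle

\section{Introduction}

Moser and Veselov \cite{MV} explained the integrability of several discrete Lagrangian systems by writing one time step as an exchange of two factors of a matrix polynomial. If the exchange is accompanied by a shift of the spectral variable, one gets the isomonodromic transformations of linear difference systems, studied by Borodin \cite{Bor} and Krichever \cite{Kri}. As recorded in \cite{Dzh08}, Krichever conjectured that both kinds of dynamics have a Lagrangian description. Dzhamay \cite{Dzh08} proved this for rational matrix functions with two poles, and expected it to hold for any number of poles. The papers \cite{Dzh09,Dzh13} develop the two-pole result, and \cite{Dzh13} leaves three or more factors for future work. We are not aware of a treatment of the general case.

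Here we prove the conjecture for matrix functions with a simple divisor and generic parameters. The number of poles, the rank and the transformation are arbitrary. We treat both settings of \cite{Kri}, rational and elliptic, as well as the $q$-difference setting that lies between them.

\subsection{Discrete Lagrangian systems}
Suppose that the phase space has coordinates $(X,P)$, where $X$ lies in a configuration space $\cQ$ and $P$ is a covector. We call a map $(X,P)\mapsto(Y,\tilde P)$ \emph{Lagrangian} if $(X,P)\mapsto(X,Y)$ is locally biholomorphic at a generic point and there is a function $\cL(X,Y)$, possibly multi-valued, with
\begin{equation}\label{eq:gen}
P=-\frac{\partial\cL}{\partial X},\qquad \tilde P=\frac{\partial\cL}{\partial Y}.
\end{equation}
Then $\det(\partial^2\cL/\partial X\partial Y)\ne0$, and the trajectories are the solutions of the discrete Euler--Lagrange equations
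\begin{equation}\label{eq:EL}
\frac{\partial\cL}{\partial Y}(X_{t-1},X_t,t-1)+\frac{\partial\cL}{\partial X}(X_t,X_{t+1},t)=0.
\end{equation}
Every symplectic map has this form in \emph{some} local coordinates. The problem is to find natural global coordinates, to write $\cL$ down, and to show that $X$ and $Y$ are independent.

\subsection{Three classes of matrix functions}\label{ssec:classes}
Let $n,r\ge2$. For $x\in\C^r$ put $|x|=\sum_a x_a$ and $e^x=\diag(e^{x_a})$. Let $\be=(1,\dots,1)^T$, and let $\propto$ denote equality up to a non-zero scalar independent of $z$. In each of three cases we fix an odd function $\theta$, its set of zeroes $\Pi$, a subspace $\fa\subset\C^r$, and classes $\cH(x,y)$ of meromorphic $r\times r$ matrix functions $\bF(z)$ with $\det\bF\not\equiv0$.
\begin{enumerate}
\item[(R)] $\theta(z)=z$, $\Pi=0$, $\fa=\C^r$. The function $\bF$ is rational, and $\bF=\bF_0(\mathbf 1+\bF_1/z+\cdots)$ at infinity, where $\bF_0$ is diagonal and invertible and $\bF_1$ has diagonal $x-y$.
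\item[(T)] $\theta(z)=\sinh z$, $\Pi=\pi i\Z$, $\fa=\C^r$. The function $\bF$ is rational in $e^{2z}$. Its limits $\bF_\pm$ as $\Re z\to\pm\infty$ are invertible, $\bF_+$ is lower and $\bF_-$ is upper triangular, and $(\bF_+)_{aa}=e^{2(x_a-y_a)}(\bF_-)_{aa}$.
\item[(E)] $\theta$ is the odd Jacobi theta function with $\theta'(0)=1$, $\Pi=\Z+\tau\Z$, $\fa=\C\be$. Here $\bF(z+1)=\bF(z)$ and $\bF(z+\tau)=e^{-2\pi ix}\bF(z)e^{2\pi iy}$.
\end{enumerate}
These classes are stable under shifts of $z$. They satisfy $\cH(x,y)\cH(y,w)\subset\cH(x,w)$, $\cH(x,y)^{-1}=\cH(y,x)$, and $\cH(x+t,y+t)=\cH(x,y)$ for $t\in\fa$.

Fix a step $h\in\C$ and points $z_1,\dots,z_n,\zeta_1,\dots,\zeta_n$ that are distinct modulo $\Pi+h\Z$. A function $\bL$ has this \emph{simple divisor} if, modulo $\Pi$, its only poles are simple poles at the $z_i$ with residues of rank one, and $\det\bL$ has simple poles at the $z_i$, simple zeroes at the $\zeta_j$, and no other zeroes.

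Fix also $k\in\fa$ with $|k|=\sum_i(z_i-\zeta_i)$. The phase space $\cM$ consists of the pairs $(x,\bL)$, where $\bL\in\cH(x,x-k)$ has the given divisor. We take them modulo translations of $x$ by $\fa$, scalar multiples of $\bL$, and those gauge transformations
\begin{equation}\label{eq:gauge}
\tilde\bL(z)=\bR(z+h)\bL(z)\bR(z)^{-1},\qquad \bR\in\cH(\tilde x,x),
\end{equation}
in which $\bR$ is everywhere holomorphic and invertible. In (R) and (T) such an $\bR$ is a constant diagonal matrix. In these two cases we also fix, up to a scalar, the diagonal of the limit of $\bL$ as $\Re z\to+\infty$. It is recorded by a diagonal matrix $\rho$, see \eqref{eq:rho}. We always work on the big cell of $\cM$ described in Lemma~\ref{lem:fact}.

Case (R) is the moduli space of \cite[Section 4]{Dzh08}, case (T) describes $q$-difference systems with $q=e^{2h}$, and case (E) with $k=0$ is the elliptic setting of \cite{Kri}.

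\subsection{The isospectral and the isomonodromic transformations}
Write $\bL=\bF\bL'$, where $\bF$ carries only the pole $z_i$ and the zero $\zeta_j$, and put
\[
T_{ij}\bL(z)=\bL'(z)\bF(z-h).
\]
This is \eqref{eq:gauge} with $\bR(z)=\bF(z-h)^{-1}$. It is isospectral if $h=0$. If $h\neq0$, it is an isomonodromic transformation of $\mathbf\Psi(z+h)=\bL(z)\mathbf\Psi(z)$, and it increases $z_i$ and $\zeta_j$ by $h$. The maps $T_{ij}$ generate transformations
\[
T_{\mu\nu}:\quad z_i\mapsto z_i+\mu_ih,\quad \zeta_j\mapsto\zeta_j+\nu_jh,\qquad \mu,\nu\in\Z^n,\quad \textstyle\sum_i\mu_i=\sum_j\nu_j=:m,
\]
see Lemma~\ref{lem:unique}. If $\mu$ and $\nu$ are both constant, $T_{\mu\nu}$ is just a shift of $z$, and we call it \emph{trivial}. Up to normalization, the map of \cite{Dzh08} is $T_{22}^{-1}$ for $n=2$.

\subsection{The Lagrangian}
The configuration space is the affine space
\begin{equation}\label{eq:Q}
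\cQ=\bigl\{(x^i)_{i\in\Z}:\ x^i\in\C^r,\ \ x^{i+n}=x^i-k,\ \ |x^{i-1}|-|x^i|=z_i-\zeta_i\ \ (1\le i\le n)\bigr\}/\fa .
\end{equation}
Its dimension is $(n-1)(r-1)$ in (R) and (T), and $n(r-1)$ in (E). Choose $\gamma$ with $\gamma'=\log\theta$, and put
\[
\Gamma(x,y)=\begin{cases}\sum_a(x_a-y_a)\log(x_a-y_a)&\text{(R)},\\[2pt]
\sum_a\gamma(x_a-y_a)-\sum_{a,b}\sgn(a-b)\,x_ay_b&\text{(T)},\\[2pt]
\sum_{a,b}\gamma(x_a-y_b)&\text{(E)}.\end{cases}
\]
All our Lagrangians are built from the function
\[
\Lambda(x,y,w)=\Gamma(x,y)+\Gamma(y,w)-\Gamma(x,w).
\]
It is invariant under simultaneous translation of its arguments by $\fa$. In (T) this is because its bilinear part equals $-\sum_{a,b}\sgn(a-b)(x_a-y_a)(y_b-w_b)$.

Our main result, Theorems~\ref{thm:spec} and~\ref{thm:mono}, is that \emph{for almost all parameters every non-trivial $T_{\mu\nu}$ is Lagrangian on $\cQ$}. Up to a linear term, $\cL$ is a stationary value of a sum of
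\[
\ell=\sum_{i<j}\bigl(|\mu_i-\mu_j|+|\nu_i-\nu_j|\bigr)
\]
copies of $\Lambda$. In (E) certain transformations require a renumbering of the zeroes, and we determine exactly which ones. Theorem~\ref{thm:half} gives closed formulas for the generators. Theorem~\ref{thm:framed} proves the result on the larger phase space of \cite[Section 3]{Dzh08}, where diagonal conjugation is not factored out.

We use a different half of the canonical coordinates than \cite{Dzh08}, so for $n=2$ our formula differs from the one there. In contrast to that formula, our $\cL$ in general involves auxiliary variables, and we do not claim that $(X,P)\mapsto(X,Y)$ is birational for a full time step. Non-simple divisors, and transformations that change $k$ or $\tau$, are not considered.

\subsection{Related work}
The multiplicative representation is known in both the rational and the elliptic case, see \cite{Bor,KriC,Sol}. Soloviev \cite{Sol} also found canonical coordinates for it. Our elementary divisor is a form of the factorized Ruijsenaars Lax matrix of Hasegawa \cite{Has}; chains of such matrices, including a discrete-time version, are studied in \cite{ZZ}. Functions of the type of $\Gamma$ occur in the discrete-time Ruijsenaars model \cite{NRK,KS}. They also occur in the quasi-classical limit of the star-star relation \cite{BS,Kel}, whose five-point equations are of the same type as our equations for the auxiliary variables. Exchanging poles and zeroes separately is the classical counterpart of the factorization of $R$-operators in \cite{DM}. Generating functions for Schlesinger transformations of Fuchsian systems and for discrete Painlev\'e equations are given in \cite{DST,MNS}. Our contribution is to obtain from these ingredients a Lagrangian for every $T_{\mu\nu}$ and to prove that it is non-degenerate.

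\subsection{Organization of the paper}
Section~\ref{sec:div} finds the generating function for an exchange of two neighboring poles or zeroes. Section~\ref{sec:spec} constructs the action and proves the main theorem for $h=0$. Section~\ref{sec:mono} treats $h\ne0$ and contains the two further results.

\section{Elementary Divisors}\label{sec:div}

\subsection{Normalization}
Put $\theta_{aa}=\theta$. For $a\ne b$ put
\[
\theta_{ab}(s)=\sgn(a-b)\ \ \text{(R)},\qquad \theta_{ab}(s)=\sgn(a-b)\,e^{\sgn(a-b)s}\ \ \text{(T)},\qquad \theta_{ab}=\theta\ \ \text{(E)}.
\]
Then $\theta_{ba}(-s)=-\theta_{ab}(s)$. Define diagonal matrices $\br xy$ and $\Delta(x)$ by
\[
\br xy_a=\prod_c\theta_{ac}(x_a-y_c),\qquad \Delta(x)_a=\prod_{c\ne a}\theta_{ac}(x_a-x_c).
\]
We call a pair $(x,y)$ \emph{regular} if $\br xy$, $\Delta(x)$ and $\Delta(y)$ are invertible and $|x|-|y|\notin\Pi$. Differentiation gives, in all three cases,
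\begin{equation}\label{eq:dLambda}
e^{\partial_x\Lambda}\propto\frac{\br xy}{\br xw},\qquad
e^{\partial_y\Lambda}\propto\frac{\br yw}{\br yx},\qquad
e^{\partial_w\Lambda}\propto\frac{\br wx}{\br wy}.
\end{equation}
The sum of the components of each variable will be prescribed, so gradients are taken modulo $\C\be$. Because of the logarithms, equations between gradients are also read modulo $2\pi i$, that is, after exponentiation.

\begin{definition}
The \emph{elementary divisor} attached to $(x,y)$ is the matrix
\[
\bB(z;x,y)_{ab}=\frac{\theta_{ab}(z+x_a-y_b)}{\theta(z)\,\Delta(y)_b}\prod_{c\ne a}\theta_{bc}(y_b-x_c).
\]
\end{definition}
In case (R) this is $\mathbf 1+\be\,(x-y)^T/z$. In all cases $\bB(z;x,x)=\mathbf 1$.

\subsection{Properties of elementary divisors}

\begin{lemma}\label{lem:id}
Let the pairs $(x,y)$, $(y,w)$, $(x,w)$ be regular, and let $\Lambda=\Lambda(x,y,w)$.
\begin{enumerate}[(i)]
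\item $\bB(z;x,y)\,\bB(z+|x|-|y|;y,w)=\bB(z;x,w)$. This also holds for $w=x$.
\item $e^{\partial_x\Lambda}\,\bB(z+|y|-|w|;x,y)\,e^{\partial_y\Lambda}\,\bB(z;y,w)\,e^{\partial_w\Lambda}\propto\bB(z;x,w)$.
\item $\bB(z;x,y)$ lies in $\cH(x,y)$ and has a simple divisor, with the pole $0$ and the zero $|y|-|x|$. The image of its residue is $\C\be$. Its left kernel at the zero is spanned by $\be^T\br xy\Delta(x)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with case (E). Let $\Theta_\sigma$ be the space of entire functions of $s$ with the same multipliers as $\prod_{c=1}^r\theta(s-s_c)$, where $\sum s_c=\sigma$. For $z\notin\Pi$ and $f\in\Theta_{z+|x|}$ we have the interpolation formula
\begin{equation}\label{eq:interp}
f(s)=\sum_af(x_a)\,\frac{\theta(z+x_a-s)}{\theta(z)}\prod_{c\ne a}\frac{\theta(s-x_c)}{\theta(x_a-x_c)}.
\end{equation}
Indeed, the difference of the two sides lies in $\Theta_{z+|x|}$ and has $r$ zeroes $x_a$ whose sum is not congruent to $z+|x|$, so it vanishes. Hence $\Delta(x)^{-1}\bB(z;x,y)\Delta(y)$ takes the row $(f(x_a))$ to the row $(f(y_b))$. Passing from $x$ to $w$ through $y$ gives (i).

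The definition of $\bB$ shows that
\[
\bB(z;-y,-x)^T=-\br xy\Delta(x)^{-1}\,\bB(z;x,y)\,\Delta(y)\br yx^{-1}.
\]
Apply (i) to $(-w,-y,-x)$, transpose, and substitute this formula. The result is
\begin{equation}\label{eq:tri}
\frac{\br xy}{\br xw}\,\bB(z+|y|-|w|;x,y)\,\frac{\br yw}{\br yx}\,\bB(z;y,w)\,\frac{\br wx}{\br wy}=-\bB(z;x,w),
\end{equation}
which is (ii) by \eqref{eq:dLambda}.

By degenerating the periods, (i) and \eqref{eq:tri} also hold when all $\theta_{ab}$ equal $z$, or all equal $\sinh z$. Now translate $x,y,w$ by $t=(u,2u,\dots,ru)$ and let $u\to+\infty$. Then $\theta(s+t_a-t_b)/c_{ab}\to\theta_{ab}(s)$. Here $c_{aa}=1$, and for $a\ne b$ the constant $c_{ab}$ is $|a-b|u$ in (R) and $\frac12e^{|a-b|u}$ in (T). These constants cancel in $\bB$ and in each ratio in \eqref{eq:tri}. This proves (i) and (ii) in cases (R) and (T).

Membership in $\cH(x,y)$ is read off from the definition, and so is the residue $-\be\,\be^T\br yx\Delta(y)^{-1}$ at $0$. By (i), $\bB(z;x,y)^{-1}=\bB(z+|x|-|y|;y,x)$. Thus $\bB$ and $\bB^{-1}$ each have a single simple pole with a residue of rank one, and these poles are distinct. This gives the divisor. The row of the residue of $\bB^{-1}$ spans the left kernel.
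\end{proof}

\begin{lemma}\label{lem:solve}
Let $\Delta(x)$ be invertible and $\sigma-|x|\notin\Pi$. For a diagonal matrix $\mathbf C$ outside a proper analytic subset, there is $y$ such that $|y|=\sigma$, the pair $(x,y)$ is regular, and $\br xy\propto\mathbf C$. A regular solution depends locally holomorphically on the data. It is unique up to adding a vector of $\Pi^r$ with zero sum and, in (E), up to permuting its components.
\end{lemma}

\begin{proof}
Put $d=x-y$, so that $|d|$ is known. In (R), $\br xy_a/\Delta(x)_a=d_a$. In (T),
\[
\br xy_a/\Delta(x)_a=\tfrac12e^{-|d|}(u_a-u_{a-1}),\qquad u_a=e^{2(d_1+\dots+d_a)},\quad u_0=1.
\]
In both cases summation over $a$ fixes the proportionality constant, and then the $d_a$, respectively the $u_a$, are found from linear equations. In (E), by \eqref{eq:interp} there is a unique $f\in\Theta_\sigma$ with $f(x_a)=\mathbf C_a$. The condition says that $f\propto\prod_c\theta(s-y_c)$, so the $y_c$ are the zeroes of $f$. They are simple for generic $\mathbf C$.
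\end{proof}

We call the non-uniqueness in Lemma~\ref{lem:solve} the \emph{discrete ambiguity}. It is absent in case (R).

\subsection{The multiplicative representation}

\begin{lemma}\label{lem:fact}
A generic point of $\cM$ has a representative
\begin{equation}\label{eq:fact}
\bL=\bD_0\bB_1\bD_1\bB_2\cdots\bD_{n-1}\bB_n,\qquad \bB_i=\bB(z-z_i;x^{i-1},x^i),\qquad \bD_i=e^{-P_i},
\end{equation}
with $(x^i)\in\cQ$ and all pairs $(x^{i-1},x^i)$ regular. The $x^i$ and the $P_i$ (modulo $\C\be$ and $2\pi i$) are determined up to the discrete ambiguity. Conversely, every such product has the given simple divisor.
\end{lemma}

\begin{proof}
Let $p$ span the image of the residue of $\bL$ at $z_1$, and let $q^T$ span the left kernel of $\bL(\zeta_1)$. By Lemma~\ref{lem:id}(iii), the matrix $\bF=\bD_0\bB(z-z_1;x^0,x^1)$ has the same two lines if and only if
\[
\bD_0\propto\diag(p),\qquad \br{x^0}{x^1}\propto\Delta(x^0)\diag(p_aq_a).
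\]
Lemma~\ref{lem:solve} determines $x^1$ from this. The matrix $\bF^{-1}(z_1)$ annihilates $p$, and the residue of $\bF^{-1}$ at $\zeta_1$ has the row $q^T$. So $\bF^{-1}\bL$ is holomorphic at $z_1$ and $\zeta_1$, and its determinant shows that it is invertible there.

We repeat this $n$ times. \emph{Generic} means that at each step $\diag(p)$ is invertible and the resulting pair is regular. What remains is a holomorphic invertible element of $\cH(x^n,x^0-k)$. It is a constant diagonal matrix in (R) and (T). In (E) it is a monomial matrix, because its entries are sections of line bundles of degree zero and the components of $x^n$ are distinct modulo $\Pi$. In every case its existence forces $x^n=x^0-k$ up to the discrete ambiguity. Choosing $x^n=x^0-k$ makes the remainder a constant diagonal matrix, which we remove by conjugation. Every step was forced, which gives uniqueness. The converse follows from Lemma~\ref{lem:id}(iii).
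\end{proof}

Let $X=(x^i)\in\cQ$. In (E), the $P_i$ define the covector $P\cdot dX=\sum_{i=0}^{n-1}P_i\cdot dx^i$ on $\cQ$. In (R) and (T), the diagonal of the limit of $\bL$ as $\Re z\to+\infty$ equals
\begin{equation}\label{eq:rho}
\rho=\bD_0\bD_1\cdots\bD_{n-1}
\end{equation}
times a factor that depends only on $k$, and that factor is $\mathbf 1$ in (R). So $\sum P_i=-\log\rho$ is fixed, and the $P_i$ are equivalent to the covector $P\cdot dX=\sum_{i=1}^{n-1}P_i\cdot d(x^i-x^0)$. In all cases $(X,P)$ are coordinates on $\cM$.

\subsection{The re-factorization transformation}
Extend \eqref{eq:fact} to an infinite chain by $P_{i+n}=P_i$, $z_{i+n}=z_i+h$ and $\zeta_{i+n}=\zeta_i+h$. Then $\bB_{i+n}(z)=\bB_i(z-h)$, and $T_{11}$ is the relabeling $i\mapsto i+1$. We call the class of $i$ modulo $n$ a \emph{site}. The following operations are performed simultaneously in every period of the chain.

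\begin{theorem}\label{thm:flip}
The exchange of $\zeta_i$ with $\zeta_{i+1}$, or of $z_i$ with $z_{i+1}$, replaces $x^i$ by a new vector $y$ and keeps the vectors at the other sites. Put
\begin{align*}
S&=\Lambda(y,x^i,x^{i+1}),& |y|&=|x^i|+\zeta_{i+1}-\zeta_i&&\text{for the zeroes},\\
S&=\Lambda(x^{i-1},x^i,y),& |y|&=|x^i|+z_i-z_{i+1}&&\text{for the poles}.
\end{align*}
Then $y$ and the new momenta are given by
\begin{equation}\label{eq:flip}
P_i=-\frac{\partial S}{\partial x^i},\qquad P_i'=\frac{\partial S}{\partial y},\qquad P'_{i\pm1}=P_{i\pm1}+\frac{\partial S}{\partial x^{i\pm1}},
\end{equation}
where the last formula is used for the one neighbor that occurs in $S$. The other momenta do not change.
\end{theorem}

\begin{proof}
By \eqref{eq:dLambda}, the first equation prescribes $\br{x^i}{y}$ up to a scalar, so Lemma~\ref{lem:solve} determines $y$. For the zeroes, parts (i) and (ii) of Lemma~\ref{lem:id} give in turn
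\begin{align*}
\bB_i\bD_i\bB_{i+1}&=\bB(z-z_i;x^{i-1},y)\,\bB(z-\zeta_{i+1};y,x^i)\,\bD_i\,\bB(z-z_{i+1};x^i,x^{i+1})\\
&\propto\bB(z-z_i;x^{i-1},y)\,e^{-\partial_yS}\,\bB(z-z_{i+1};y,x^{i+1})\,e^{-\partial_{x^{i+1}}S}.
\end{align*}
For the poles they give
\begin{align*}
\bB_i\bD_i\bB_{i+1}&=\bB(z-z_i;x^{i-1},x^i)\,\bD_i\,\bB(z-z_{i+1};x^i,y)\,\bB(z-z_i;y,x^{i+1})\\
&\propto e^{-\partial_{x^{i-1}}S}\,\bB(z-z_{i+1};x^{i-1},y)\,e^{-\partial_yS}\,\bB(z-z_i;y,x^{i+1}).\qedhere
\end{align*}
\end{proof}

An exchange is an involution, and it is locally biholomorphic where the pairs involved are regular. So any sequence of exchanges is defined on a dense open set. In (R) and (T) it preserves $\rho$, because $\Lambda$ is translation invariant. An exchange at a site $i\not\equiv0$ does not change the point of $\cM$, and an exchange at the site $0$ is conjugate to such an exchange by a relabeling. Thus any composition of exchanges and relabelings has the form \eqref{eq:gauge}.

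The next lemma is the usual uniqueness of isomonodromic transformations, cf.\ \cite{Bor,Kri}.

\begin{lemma}\label{lem:unique}
Two compositions of exchanges and relabelings that permute the sequences $(z_i)_{i\in\Z}$ and $(\zeta_i)_{i\in\Z}$ in the same way define the same map. In particular, $T_{\mu\nu}$ is well defined.
\end{lemma}

\begin{proof}
Suppose first that $h$ has infinite order modulo $\Pi$. The two images $\bL$ and $\tilde\bL$ of a point have the same divisor and are related by \eqref{eq:gauge}. Modulo $\Pi$, the matrix $\bR$ is holomorphic and invertible outside a finite set. A progression $c+h\Z$ contains at most one point of the divisor, and we may take that point to be $c$. The equation $\bR(z+h)=\tilde\bL(z)\bR(z)\bL(z)^{-1}$ carries holomorphy and invertibility of $\bR$ from the far left of the progression up to $c$, and from the far right down to $c+h$. So $\bR$ is holomorphic and invertible everywhere.

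The remaining values of $h$, including $0$, follow by continuity, since the formulas \eqref{eq:flip} are holomorphic in the parameters.
\end{proof}

\section{The Isospectral Case}\label{sec:spec}

\subsection{The action}
In this subsection $h$ is arbitrary. Extend $\mu$ and $\nu$ periodically to $\Z$. The maps
\[
\pi_\mu(j)=j-n\mu_j+m,\qquad \pi_\nu(j)=j-n\nu_j+m
\]
belong to the affine symmetric group. Their lengths are $\sum_{i<j}|\mu_i-\mu_j|$ and $\sum_{i<j}|\nu_i-\nu_j|$, where $1\le i<j\le n$; see \cite[Section 8.3]{BB}. Choose reduced words for them. By the corresponding $\ell$ exchanges, move each pole $z_j$ to the position $\pi_\mu(j)$ and each zero $\zeta_j$ to the position $\pi_\nu(j)$. Call the resulting vectors $x'^{\,i}$, and put $\tilde x^i=x'^{\,i+m}$. The pole with the new label $i$ is $z_{i+n\mu_i}=z_i+\mu_ih$, and similarly for the zeroes. By Lemma~\ref{lem:unique}, we have performed $T_{\mu\nu}$.

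We call $(\mu,\nu)$ \emph{cyclic} if $\mu=\nu$ and $\mu$ differs by a constant from the indicator function of an arc of $\Z/n\Z$.

\begin{lemma}\label{lem:word}
\begin{enumerate}[(i)]
\item When two poles are exchanged, the one on the left has a strictly smaller $\mu_j$ than the one on the right. The same holds for the zeroes and $\nu_j$.
\item Write $m=qn+m_0$ with $0\le m_0<n$. The word for $\pi_\mu$ omits the site $i$ if and only if $\mu-q$ is the indicator function of the arc $(i-m_0,i]$. The same holds for $\nu$.
\item If $T_{\mu\nu}$ is non-trivial, at most one site is omitted by both words. There is such a site if and only if $(\mu,\nu)$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
A reduced word exchanges only the pairs $j<j'$ with $\pi_\mu(j)>\pi_\mu(j')$, each of them once. This inequality implies $\mu_j<\mu_{j'}$, which proves (i).

A reduced word omits the site $i$ exactly when the permutation preserves the interval $(i-n,i]$. This means that $\mu_j=\lceil(j-i+m)/n\rceil$ on that interval, which is (ii).

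If both words omit $i$ and $m_0=0$, then $\mu$ and $\nu$ are constant. If $m_0>0$, the arc determines $i$ modulo $n$. This proves (iii).
\end{proof}

Regard $x^0,\dots,x^{n-1}$ and the $\ell$ new vectors as independent variables, subject only to their prescribed sums. Modulo $\fa$ they form an affine space $\cV$. The initial configuration $X=(x^i)$ and the final configuration $Y=(\tilde x^i)$ are affine functions on $\cV$. Let $S_1,\dots,S_\ell$ be the functions attached to the exchanges by Theorem~\ref{thm:flip}. Define the \emph{action}
\begin{equation}\label{eq:W}
W=S_1+\dots+S_\ell+\log\rho\cdot(\tilde x^0-x^0),
\end{equation}
where the last term is omitted in case (E). A point of $\cV$ is \emph{regular} if all the pairs that occur in the $S_j$ and in the successive configurations are regular.

\begin{lemma}\label{lem:var}
Let $v\in\cV$ be regular, and let $P$ and $\tilde P$ be covectors at $X(v)$ and $Y(v)$. The equation
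\begin{equation}\label{eq:dW}
dW=\tilde P\cdot dY-P\cdot dX
\end{equation}
holds at $v$ if and only if the exchanges take $(X,P)$ to $(Y,\tilde P)$ through the intermediate vectors given by $v$. This is true for any sequence of exchanges.
\end{lemma}

\begin{proof}
In (R) and (T), recover $P_0$ and $\tilde P_0$ from $\sum P_i=\sum\tilde P_i=-\log\rho$. In every case \eqref{eq:dW} is then equivalent to
\begin{equation}\label{eq:dS}
\sum_jdS_j=\sum_{i=0}^{n-1}\bigl(\tilde P_i\cdot d\tilde x^i-P_i\cdot dx^i\bigr).
\end{equation}
Consider one of the variables, $y$. It occurs in the exchange that creates it, unless it is initial. It occurs in some exchanges at the adjacent sites. It occurs in the exchange that removes it, unless it is final.

Give $y$ the momentum $P_i$ if $y=x^i$ is initial, and otherwise the derivative of the term that creates it. Update this momentum by the last formula of \eqref{eq:flip} at each exchange in which $y$ is the neighbor. If $y$ is removed, the coefficient of $dy$ in \eqref{eq:dS} is the first equation of \eqref{eq:flip} for the exchange that removes it. If $y=\tilde x^i$ is final, that coefficient says that its momentum is $\tilde P_i$. Together these are exactly the equations of Theorem~\ref{thm:flip}.
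\end{proof}

\subsection{The Lagrangian}
By Lemma~\ref{lem:word}(iii), for non-trivial $T_{\mu\nu}$ the affine map $v\mapsto(X,Y)$ is \emph{surjective} in (R) and (T). Indeed, the final vectors are new independent variables, with at most one exception, and that exception only fixes the translation by $\fa$. In (E) the map is surjective unless $(\mu,\nu)$ is cyclic.

When it is surjective, \eqref{eq:dW} holds for some $P,\tilde P$ if and only if $v$ is a stationary point of $W$ on its fiber. We then define
\begin{equation}\label{eq:L}
\cL(X,Y)=\stat_{v\mapsto(X,Y)}W(v).
\end{equation}
It remains to show that stationary points exist over an open set of pairs $(X,Y)$.

\begin{theorem}\label{thm:spec}
Let $h=0$ and let $T_{\mu\nu}$ be non-trivial. In case (E) assume that $(\mu,\nu)$ is not cyclic. Then for almost all values of the parameters $z_i,\zeta_j,k,\rho$ the map $T_{\mu\nu}$ is Lagrangian on $\cQ$, with the Lagrangian \eqref{eq:L}. The same is true for almost all parameters with $k=0$.

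In case (E) the assumption is necessary for $X$ and $Y$ to be independent. It can always be arranged by renumbering the zeroes.
\end{theorem}

The main step is the following lemma.

\begin{lemma}\label{lem:pos}
Under these assumptions there are parameters with $h=0$, $k=0$, $\rho=\mathbf 1$, and a regular point of $\cV$ that is a non-degenerate stationary point of $W$ on its fiber.
\end{lemma}

In this lemma we allow two poles with equal $\mu_j$, or two zeroes with equal $\nu_j$, to coincide. They are never exchanged, so $W$ and the formulas \eqref{eq:flip} still make sense.

\begin{proof}
\emph{Case (R).} Choose $j_0$ with $\mu_{j_0}$ maximal, take a large real $C$, and put
\begin{equation}\label{eq:point}
\zeta_j=\nu_j,\qquad z_j=C+\mu_j\ \ (j\ne j_0),\qquad z_{j_0}=\sum_j\zeta_j-\sum_{j\ne j_0}z_j .
\end{equation}
Then $k=0$ is admissible. The pole $z_{j_0}$ is smaller than all the zeroes, and the other poles are larger than all the zeroes.

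Let $v_0$ be the point of $\cV$ at which every vector is a multiple of $\be$. It is regular. By \eqref{eq:dLambda} every gradient of every $S_j$ is a multiple of $\be$ there, so $v_0$ is stationary.

For a term $\Lambda(x,y,w)$ of $W$ put $\alpha=|x|-|y|$ and $\beta=|y|-|w|$. The second variation of this term at $v_0$ is
\begin{equation}\label{eq:hess}
r\sum_a\Bigl(\frac{\xi_a^2}{\alpha}+\frac{\eta_a^2}{\beta}-\frac{(\xi_a+\eta_a)^2}{\alpha+\beta}\Bigr)
=\frac{r}{\alpha\beta(\alpha+\beta)}\sum_a(\beta\xi_a-\alpha\eta_a)^2,
\end{equation}
where $\xi=\delta x-\delta y$ and $\eta=\delta y-\delta w$. We claim that $\alpha\beta(\alpha+\beta)>0$ for every exchange.

Suppose that the zeroes $\zeta$ (left) and $\zeta'$ (right) are exchanged, and that $u$ is the pole of the right factor. Then
\[
\alpha\beta(\alpha+\beta)=(\zeta'-\zeta)(u-\zeta')(u-\zeta).
\]
The first factor is positive by Lemma~\ref{lem:word}(i), and the other two have the same sign.

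Suppose that the poles $u$ (left) and $u'$ (right) are exchanged, and that $\zeta$ is the zero of the left factor. Then
\[
\alpha\beta(\alpha+\beta)=(u-\zeta)(u'-u)(u'-\zeta).
\]
By Lemma~\ref{lem:word}(i), $u$ is not $z_{j_0}$, so the first factor is positive. The other two are both positive if $u'$ is not $z_{j_0}$, and both negative if it is. This proves the claim.

So the second variation of $W$ is non-negative on real variations. If it vanishes, then $\beta\xi=\alpha\eta$ for every exchange. Since $\alpha,\beta\ne0$, this relation expresses the variation of each new vector through the variations of older ones. Therefore the second variation is \emph{positive definite on the real variations that fix the initial vectors}. The fiber through $v_0$ is defined over $\mathbb R$ and consists of such variations, so $v_0$ is non-degenerate on it.

\emph{Cases (T) and (E).} Multiply the parameters \eqref{eq:point} by $\varepsilon$, and write every variable as $t+\varepsilon x$. Here $t=0$ in (T), and in (E) $t$ is a fixed vector whose components are distinct modulo $\Pi$. In the ratios \eqref{eq:dLambda} the factors with $c\ne a$ contribute $1+O(\varepsilon)$. So these ratios are holomorphic at $\varepsilon=0$, where they equal those of case (R).

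At $\varepsilon=0$ the stationarity equations thus become those of the rational action. In (T) they are taken on the same fiber as above. In (E) they are taken on the subspace where all initial and final vectors are fixed. In both cases $v_0$ is a non-degenerate solution, by the positive definiteness just proved. By the implicit function theorem it persists for small $\varepsilon\ne0$, and it is then regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Take the point given by Lemma~\ref{lem:pos}. By the implicit function theorem, the stationary point extends holomorphically to all nearby $(X,Y)$. By Lemma~\ref{lem:var}, this gives a local holomorphic section of the map $(X,P)\mapsto(X,Y)$. Hence $J=\det(\partial Y/\partial P)$ is non-zero at the corresponding point.

Now let the parameters vary, either freely or subject to $k=0$. Let $U$ be the set of triples (parameters, $X$, $P$) for which all the exchanges are regular. It is obtained from a connected manifold by removing, one exchange at a time, an analytic subset. These subsets are proper, since our point lies in $U$. So $U$ is connected and has full measure. The equation $J=0$ does not depend on the discrete ambiguity, and it defines a proper analytic subset of $U$. By Fubini's theorem, for almost all parameters $J\ne0$ at a generic point of $\cM$.

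Near such a point $(X,Y)$ are coordinates on $\cM$, and the intermediate vectors define a holomorphic stationary point $v(X,Y)$. By \eqref{eq:dW}, the function $\cL=W(v(X,Y))$ satisfies \eqref{eq:gen}. Its mixed Hessian $-\partial P/\partial Y$ is invertible.

Equation \eqref{eq:EL} says that the final momentum of one step equals the initial momentum of the next. By Lemmas~\ref{lem:var} and~\ref{lem:fact}, it holds for a sequence of regular stationary points exactly when they come from a trajectory of $T_{\mu\nu}$.

Finally, let $(\mu,\nu)$ be cyclic in case (E). Then some site $i$ is omitted, so $\tilde x^{i-m}=x^i$, and $X$ and $Y$ are dependent. Since $T_{\mu\nu}$ is non-trivial, $\nu$ is not constant, and a renumbering of the zeroes makes $\nu\ne\mu$.
\end{proof}

\section{The Isomonodromic Case}\label{sec:mono}

\subsection{The time-dependent Lagrangian}
For $h\ne0$ the divisor moves:
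\[
z_i(t)=z_i+t\mu_ih,\qquad \zeta_j(t)=\zeta_j+t\nu_jh,
\]
while $k$ and $\rho$ stay fixed. The divisor enters \eqref{eq:Q} and \eqref{eq:W} only through the prescribed sums of the vectors. Subtracting from each vector its mean value identifies the configuration spaces at different times. Let $\cL(X,Y,t)$ be the function \eqref{eq:L} for the divisor at time $t$.

\begin{theorem}\label{thm:mono}
Let $(\mu,\nu)$ be as in Theorem~\ref{thm:spec}. For almost all $(h,z_i,\zeta_j,k,\rho)$, and also for almost all such parameters with $k=0$, the map $T_{\mu\nu}$ is Lagrangian at every time $t\in\Z$, with the Lagrangian $\cL(X,Y,t)$. Its trajectories are described by \eqref{eq:EL}. In case (R) this holds for every fixed $h$ and almost all values of the other parameters.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:var} holds for all $h$. Repeat the proof of Theorem~\ref{thm:spec}, with $h$ included among the parameters. The set $U$ is still connected and still contains the point of Lemma~\ref{lem:pos}. So the exceptional parameters form a null set, and so does the union of its shifts over $t\in\Z$.

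In case (R), the equations are invariant under a common rescaling of $h$, $z_i$, $\zeta_j$, $k$ and all the vectors. Hence the exceptional set is null in each slice $h=\mathrm{const}\ne0$. The slice $h=0$ is Theorem~\ref{thm:spec}.
\end{proof}

\subsection{The elementary transformations}
For the generators, the auxiliary variables can be avoided by taking half-steps. No genericity of the parameters is needed here beyond the assumptions of Section~\ref{ssec:classes}.

\begin{theorem}\label{thm:half}
In cases (R) and (T), each $T_{ij}^{\pm1}$ is a composition of two Lagrangian maps. The Lagrangian of each is the sum \eqref{eq:W} of $n-1$ copies of $\Lambda$ and a linear term, with no auxiliary variables. For each of them the map $(X,e^{P})\mapsto(X,Y)$ is birational, in the coordinates $x^i_a$ in case (R) and $e^{2x^i_a}$ in case (T).
\end{theorem}

\begin{proof}
Let the first map consist of all the exchanges of poles, and the second of all the exchanges of zeroes. Each word has length $n-1$. By Lemma~\ref{lem:word}(ii) it omits exactly one site, so it uses each of the others exactly once. For either word, $v\mapsto(X,Y)$ is therefore an isomorphism, and Lemma~\ref{lem:var} gives \eqref{eq:gen} with $\cL=W$.

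By \eqref{eq:dLambda}, $e^P$ is a rational function of $(X,Y)$ in the stated coordinates. By the proof of Lemma~\ref{lem:solve}, each exchange is rational, so $Y$ is a rational function of $(X,e^P)$.
\end{proof}

As an example, take $T_{nn}^{-1}$, which moves the last factor of $\bL$ to the front. Let $s^i$ be the configuration between the two half-steps, and write $y^i=\tilde x^i$. Then $s^0=y^0=x^{-1}$ and $s^n=y^n=x^{n-1}$, and
\[
W=\sum_{i=0}^{n-2}\Lambda(s^i,x^i,s^{i+1})+\sum_{i=1}^{n-1}\Lambda(y^i,s^i,s^{i+1})+\log\rho\cdot(y^0-x^0).
\]
The terms $\Gamma(s^i,s^{i+1})$ with $1\le i\le n-2$ cancel, so the auxiliary vectors decouple:
\begin{align*}
\cL(X,Y)={}&\Gamma(x^{-1},x^0)-\Gamma(y^{n-1},y^n)+\log\rho\cdot(y^0-x^0)\\
&+\sum_{i=1}^{n-1}\stat_{s}\Bigl[\Gamma(x^{i-1},s)+\Gamma(s,x^i)+\Gamma(y^i,s)-\Gamma(y^{i-1},s)\Bigr].
\end{align*}
In the $i$-th term, $|s|=|x^{i-1}|+z_n-h-z_i$. In case (R) the stationarity condition says that the cross-ratio
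\[
\frac{(s_a-x^i_a)(s_a-y^{i-1}_a)}{(s_a-x^{i-1}_a)(s_a-y^i_a)}
\]
does not depend on $a$. For $n=r=2$ and $h=1$, this transformation is the difference Painlev\'e V equation, by \cite[Section 4]{Dzh08}.

\subsection{Restoring the diagonal gauge}
In case (R), consider all $\bL$ with the given divisor and $\bL(\infty)=\rho$, without fixing $k$ and without factoring out conjugation. This space has dimension $2n(r-1)$. For $n=2$ it is the phase space of \cite[Section 3]{Dzh08}. We normalize $T_{\mu\nu}$ by $\bR(\infty)=\mathbf 1$. The normalization of \cite{Dzh08} differs from this by a constant diagonal conjugation.

By the proof of Lemma~\ref{lem:fact}, a generic $\bL$ has a unique factorization
\[
\bL=\bF_1\cdots\bF_n\,\rho,\qquad \bF_i=e^{g_i}\Bigl(\mathbf 1+\frac{\be\,d_i^T}{z-z_i}\Bigr)e^{-g_i}.
\]
Here $d_i=x^{i-1}-x^i$, $P_i=g_i-g_{i+1}$, $g_{i+n}=g_i+\log\rho$ and $k=d_1+\dots+d_n$. The $g_i$ are defined modulo $\C\be$ and $2\pi i$, and we represent them with $|g_i|=0$.

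\begin{theorem}\label{thm:framed}
For every non-trivial $T_{\mu\nu}$, every $h$, and almost all $(z_i,\zeta_j,\rho)$, the map $T_{\mu\nu}$ on this space is Lagrangian. The configuration is $(d_1,\dots,d_{n-1},g_n)$, the momentum is $(g_n-g_1,\dots,g_n-g_{n-1},k)$, and the Lagrangian is
\[
\cL'=\stat\bigl[W+k\cdot(\tilde g_n-g_n)\bigr],
\]
where $k$ is now one of the auxiliary variables.
\end{theorem}

\begin{proof}
We write $\delta$ for the differential, with $k$ variable. An exchange at the site $i$ preserves $\bF_i\bF_{i+1}$, and by \eqref{eq:flip} it gives
\[
g_i'=g_i-\partial S/\partial x^{i-1},\qquad g'_{i+1}=g_{i+1}+\partial S/\partial x^{i+1}.
\]
Comparing the coefficients of $\delta x^{i-1}$, $\delta x^i$, $\delta y$ and $\delta x^{i+1}$, we get
\[
\delta S=\sum_{j=i}^{i+1}\bigl(g_j\cdot\delta d_j-g'_j\cdot\delta d'_j\bigr).
\]
The form $\sum_{j=l+1}^{l+n}g_j\cdot\delta d_j+\log\rho\cdot\delta x^l$ does not depend on $l$. Taking $l=i-1$, we see that it decreases by $\delta S$ at each exchange. Hence
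\[
\delta W=\sum_{j=1}^n\bigl(g_j\cdot\delta d_j-\tilde g_j\cdot\delta\tilde d_j\bigr).
\]
Substituting $d_n=k-\sum_{j<n}d_j$, and likewise for $\tilde d_n$, gives \eqref{eq:dW} for the action $W+k\cdot(\tilde g_n-g_n)$, with the stated coordinates and momenta. Conversely, at a stationary point Lemma~\ref{lem:var} gives the exchanges, and stationarity in $k$ gives the correct value of $\tilde g_n$.

As in the proofs of Theorems~\ref{thm:spec} and~\ref{thm:mono}, it now suffices to find one non-degenerate stationary point. Take $h=0$, $\rho=\mathbf 1$, $g_n=\tilde g_n=0$, $\zeta_j=\nu_j$ and $z_j=C+\mu_j$ for all $j$, with $C$ large. Let all vectors, including $k$, be multiples of $\be$. This point is stationary, and $\alpha,\beta>0$ in every term \eqref{eq:hess}.

Consider a real variation along the fiber on which the second variation vanishes. The relations $\beta\xi=\alpha\eta$ express the old variations through the new ones:
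\begin{align*}
\delta d_i&=\delta d_i'+\tfrac{\alpha}{\alpha+\beta}\,\delta d'_{i+1},&\delta d_{i+1}&=\tfrac{\beta}{\alpha+\beta}\,\delta d'_{i+1}&&\text{for the zeroes},\\
\delta d_i&=\tfrac{\alpha}{\alpha+\beta}\,\delta d'_i,&\delta d_{i+1}&=\delta d'_{i+1}+\tfrac{\beta}{\alpha+\beta}\,\delta d'_i&&\text{for the poles}.
\end{align*}
These are non-negative matrices with positive diagonals, indexed by $\Z/n\Z$. Let $M$ be their product. An entry of $M$ is positive whenever the same entry of some factor is positive.

Along the fiber, the initial variation is $\delta k$ in position $0$ and zero elsewhere. Before relabeling, the final variation is $\delta k$ in position $m$ and zero elsewhere. Suppose that $\delta k\ne0$. Then the column $m$ of $M$ is supported in row $0$. Since $M_{mm}>0$, we get $m\equiv0\pmod n$.

One of $\mu,\nu$ is non-constant, and by Lemma~\ref{lem:word}(ii) its word then uses every site. An exchange of zeroes at the site $-1$ gives $M_{-1,0}>0$, and an exchange of poles at the site $0$ gives $M_{1,0}>0$. Either is a contradiction.

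So $\delta k=0$, and the variation fixes the initial vectors. It therefore vanishes, as in Lemma~\ref{lem:pos}. The second variation is positive definite on the fiber, which completes the proof.
\end{proof}

\end{document}
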